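\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ou}{\overline{u}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of exponential integrability in the Keller-Segel system\\
with locally anisotropic signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note is concerned with the Neumann problem for
\[
	\left\{ \begin{array}{l}
	u_t = D \Delta u - \na \cdot (u\na v), \\[1mm]
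	v_t = d \Delta v + \na \cdot (u\na v) - v + u,
	\end{array} \right.
\]
where $D$ and $d$ are any positive numbers and $\Om\subset\R^n$ is a bounded domain with smooth boundary.
For $n\le 5$, Tao and Winkler have constructed global weak solutions along which $\|v\|_{L^\infty(\Om)}$ and
$\io e^{u^\al}$ remain bounded for some $\al>0$.

We give a short proof of their theorem, based on testing with a convex function of the single quantity
$u+v+\del v^2$. The same argument covers every $n\ge 1$ and all bounded nonnegative initial data, and it yields
the stronger estimate
\[
	\mathop{\rm ess\,sup}_{t>0} \io e^{\lambda u(\cdot,t)} < \infty
\]
for some $\lambda>0$.
\end{abstract}

\section{Introduction}

In the chemotaxis model of Keller and Segel (\cite{KS}),
\begin{equation}\label{KS}
	\left\{ \begin{array}{l}
	u_t = D \Delta u - \na \cdot (u\na v), \\[1mm]
	v_t = d \Delta v - v + u,
	\end{array} \right.
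\end{equation}
a population of density $u$ drifts toward higher concentrations $v$ of a substance that it secretes.
This feedback is strong enough to make some solutions explode in finite time when $n\ge 2$
(\cite{HV}, \cite{W13}; see \cite{BBTW} for a survey).

{\bf Anisotropic signal production.} \quad
Janus colloids emit their signal from only a part of their surface (\cite{LMPC}).
Accounting for this by an additional flux in the second equation leads to the problem
\begin{equation}\label{0}
	\left\{ \begin{array}{ll}
	u_t = D \Delta u - \na \cdot (u\na v), \qquad & x\in\Om, \ t>0, \\[1mm]
	v_t = d \Delta v + \na \cdot (u\na v) - v + u, \qquad & x\in\Om, \ t>0, \\[1mm]
	\partial_\nu u=\partial_\nu v=0, & x\in\partial\Om, \ t>0, \\[1mm]
	u(x,0)=u_0(x), \quad v(x,0)=v_0(x), & x\in\Om.
	\end{array} \right.
\end{equation}
For $n\le 5$, Tao and Winkler obtained global bounded classical solutions of (\ref{0}) when $|D-d|$ is small
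(\cite{TW1}). In \cite[Theorem 1.1]{TW2} they treated arbitrary $D>0$ and $d>0$: for $n\le 5$ and nonnegative data in
$W^{1,\infty}(\Om)$, there is a global weak solution with time-independent bounds for $\|v\|_{L^\infty(\Om)}$ and
$\io e^{u^\al}$, where these bounds and the small exponent $\al>0$ depend on the data only through their
$L^\infty$ norms. More recently, Hegenbart (\cite{H}) has found global weak solutions in any dimension for a
variant with sufficiently strong nonlinear diffusion of $u$, under hypotheses that exclude (\ref{0}).

The proof in \cite{TW2} has three main parts. A cubic functional and a Moser iteration bound $v$, provided that
$n\le 5$. Global classical solvability of a regularized problem is then derived from H\"older regularity theory,
semigroup estimates and the evolution of three coupled gradient functionals. Finally, regularized versions of
\begin{equation}\label{TW}
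	\io v^2 e^{(w+1)^\al} + b \io (w+1) e^{(w+1)^\al}, \qquad w:=u+v,
\end{equation}
are controlled by means of interpolation inequalities with exponential weights.

{\bf Main results.} \quad
Our purpose is to reach the conclusion of \cite{TW2} by a more direct route.
We move the term $v^2$ into the unknown itself: for $\del>0$, the function $z:=u+v+\del v^2$ formally satisfies
\begin{equation}\label{z}
\begin{split}
	z_t &= \na\cdot (D\na z + B\na v) - 2\del (d+u)|\na v|^2 + (1+2\del v)(u-v), \\
	B &:= (d-D)(1+2\del v) + 2\del uv.
\end{split}
\end{equation}
The part of $B$ which grows with $u$ enters Young's inequality with a factor $\del^2$, whereas the absorptive term
in (\ref{z}) is of order $\del$. The remaining part of $B$ is harmless where $u$ is large.
One testing procedure therefore bounds each $L^p$ norm of $u$, linearly in $p$, and linearly in terms of
$\|v\|_{L^\infty}$ and the $L^{n+2}$ norm of $u$ (Lemmas \ref{lem_z} and \ref{lem_u}).
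The latter norm in turn controls $\|v\|_{L^\infty}$ linearly (Lemma \ref{lem_v}), so that mass conservation closes
all estimates at once (Lemma \ref{lem_close}). Since only weak solutions of a truncated problem are needed for this,
no parabolic regularity theory is involved. The outcome is the following.

\begin{theo}\label{main}
  Suppose that $\Om\subset\R^n$, $n\ge 1$, is a smoothly bounded domain and that $D>0$ and $d>0$.
  To each $K>0$ there correspond $\lambda=\lambda(K)>0$ and $C(K)>0$ such that the following holds. If
  \begin{equation}\label{init}
	0\le u_0\in L^\infty(\Om), \qquad 0\le v_0\in L^\infty(\Om) \qquad \mbox{and} \qquad
	\|u_0\|_{L^\infty(\Om)}+\|v_0\|_{L^\infty(\Om)} \le K,
  \end{equation}
  then there are nonnegative $u,v\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$ which solve (\ref{0}) in that
  \begin{align}
	- \int_0^\infty\!\! \io u\vp_t - \io u_0\vp(\cdot,0)
	&= - \int_0^\infty\!\! \io (D\na u - u\na v)\cdot\na\vp, \label{wu} \\
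	- \int_0^\infty\!\! \io v\vp_t - \io v_0\vp(\cdot,0)
	&= - \int_0^\infty\!\! \io (d+u)\na v\cdot\na\vp + \int_0^\infty\!\! \io (u-v)\vp \label{wv}
  \end{align}
  for all $\vp\in C_0^\infty(\bom\times[0,\infty))$, and which satisfy
  \begin{equation}\label{bound}
	\io e^{\lambda u(\cdot,t)} \le |\Om|+1
	\qquad \mbox{and} \qquad
	\|v(\cdot,t)\|_{L^\infty(\Om)} \le C(K)
	\qquad \mbox{for a.e.~} t>0.
  \end{equation}
  In particular, for every $\al\in (0,1)$,
  \begin{equation}\label{alpha}
	\io e^{u^\al(\cdot,t)} \le (|\Om|+1) \exp\big(\lambda^{-\frac{\al}{1-\al}}\big)
	\qquad \mbox{for a.e.~} t>0.
  \end{equation}
\end{theo}

This contains \cite[Theorem 1.1]{TW2}. As there, nothing is claimed about uniqueness or about boundedness of $u$.

Several ingredients are borrowed. The cancellation in the equation for $u+v$ was exploited in \cite{TW1}.
Preserving it by modifying both cross-diffusive fluxes in the same way, and using $v^2$ to generate weighted
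dissipation of $\na v$, are ideas from \cite{TW2}. In fact, the first-order expansion $\Phi(w)+\del v^2\Phi'(w)$ of
our integrand $\Phi(z)$ resembles that in (\ref{TW}). Earlier uses of signal-dependent weights in $L^p$ estimates
include \cite{W10} and \cite{T11}. Sensitivities which vanish at large densities, and their treatment by Schauder's
theorem, are familiar from volume-filling models (\cite{HP}, \cite{BBRU}), and Lemma \ref{lem_v} is an instance of
the level set method of De Giorgi and Stampacchia (\cite{St}).

\section{Preliminaries}

Throughout the sequel $\Om$, $D$ and $d$ are fixed, and all constants may depend on them.
We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$ and
\[
	q:=n+2, \qquad V:=W^{1,2}(\Om), \qquad
	X_T:=\big\{ y\in L^2((0,T);V) \ \big| \ y_t\in L^2((0,T);V^\star) \big\},
\]
where $\|\psi\|_V^2=\|\na\psi\|_2^2+\|\psi\|_2^2$, and we recall that $X_T\hookrightarrow C^0([0,T];L^2(\Om))$.

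\subsection{An inequality for functions with small support}

Both of our main estimates will handle the source term in (\ref{0}) through the same observation.

\begin{lem}\label{lem_S}
  There is $S>0$ such that $\|\psi\|_2 \le S\, |\{\psi\ne 0\}|^\frac{1}{q}\, \|\psi\|_V$ for all $\psi\in V$.
\end{lem}
\proof
  H\"older's inequality gives $\|\psi\|_2\le |\{\psi\ne 0\}|^\frac{1}{q} \|\psi\|_{2+\frac{4}{n}}$, and
  $V\hookrightarrow L^{2+\frac{4}{n}}(\Om)$.
\qed

\subsection{Linear problems, compactness and a chain rule}

Besides Schauder's fixed point theorem, we use two textbook results.

{\bf (L)} \ (Lions' theorem, \cite[Chapter XVIII]{DL}.)
Let $a$ be measurable on $\Om\times (0,T)$ with $0<a_0\le a\le a_1$, and let $c\in\{0,1\}$,
$h\in L^2((0,T);V^\star)$ and $y_0\in L^2(\Om)$. Then exactly one $y\in X_T$ satisfies $y(0)=y_0$ and
\[
	\langle y_t,\vp\rangle + \io a\na y\cdot\na\vp + c\io y\vp = \langle h,\vp\rangle
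	\qquad \mbox{for a.e.~$t\in (0,T)$ and all } \vp\in V,
\]
and we have $\|y\|_{X_T} \le C(a_0,a_1,T) \big(\|y_0\|_2+\|h\|_{L^2((0,T);V^\star)}\big)$.

{\bf (AL)} \ (Aubin-Lions lemma, \cite[Corollary 4]{Si}.)
Let $r\in [2,\infty)$. A bounded subset of $L^2((0,T);V)$ whose time derivatives are bounded in
$L^2((0,T);(W^{1,r}(\Om))^\star)$ is relatively compact in $L^2(\Om\times (0,T))$.

All nonlinear testing procedures below are justified by the following standard fact.

\begin{lem}\label{lem_chain}
  Let $y=(y_1,y_2)\in X_T^2$. Assume either that $F\in C^1(\R^2)$ has a globally Lipschitz gradient,
  or that $F\in C^2(\R^2)$ and $y$ is bounded. Then $\io F(y)$ is absolutely continuous on $[0,T]$, with
  \[
	\frac{d}{dt}\io F(y) = \langle y_{1t},\partial_1 F(y)\rangle + \langle y_{2t},\partial_2 F(y)\rangle
	\qquad \mbox{a.e.~in } (0,T).
  \]
\end{lem}
\proof
  Cutting off $F$ reduces the second case to the first. In the first, reflection and mollification in time provide
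  $y^j\in C^1([0,T];V^2)$ converging to $y$ in $X_T^2$, and the time-integrated identity holds for each $y^j$.
  The functions $\partial_i F(y^j)$ are bounded in $L^2((0,T);V)$ and tend to $\partial_i F(y)$ in
  $L^2(\Om\times (0,T))$, hence also weakly in $L^2((0,T);V)$. As $y^j_t\to y_t$ strongly, we may pass to the limit.
\qed

\section{A truncated variant of (\ref{0}) and its solvability}

From now on we assume (\ref{init}). For integers $k\ge\max\{K,D\}$ and $\xi\in\R$, let
\[
	f_k(\xi):=\big(\min\{\xi,\,2k^3-\xi\}\big)_+
	\qquad \mbox{and} \qquad
	g_k(\xi):=\big(\min\{\xi,\,k\}\big)_+ .
\]
Both functions have Lipschitz constant $1$ and lie between $0$ and $\xi_+$.
We replace $u$ by $f_k(u)$ in the two cross-diffusive fluxes, and by $g_k(u)$ in the source.
The gap between the levels $k$ and $k^3$ will be used in (\ref{key}).
Thus, we look for $u,v\in X_k$ with $u(0)=u_0$ and $v(0)=v_0$ such that
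\begin{align}
	\langle u_t,\vp\rangle &= -\io \big(D\na u - f_k(u)\na v\big)\cdot\na\vp, \label{ku} \\
	\langle v_t,\vp\rangle &= -\io \big(d+f_k(u)\big)\na v\cdot\na\vp + \io \big(g_k(u)-v\big)\vp \label{kv}
\end{align}
for a.e.~$t\in (0,k)$ and all $\vp\in V$. Since all coefficients are bounded, linear theory suffices to find these.

\begin{lem}\label{lem_ex}
  This problem has a solution $(u,v)=(u_k,v_k)$, and for all $t\in [0,k]$ we have
  \begin{equation}\label{basic}
	0\le u_k(\cdot,t)\le 2k^3, \qquad 0\le v_k(\cdot,t)\le k
	\qquad \mbox{and} \qquad \io u_k(\cdot,t)=\io u_0\le K|\Om|.
  \end{equation}
\end{lem}
\proof
  Let $Q:=\Om\times (0,k)$. Given $\ou\in L^2(Q)$, replace $f_k(u)$ and $g_k(u)$ by $f_k(\ou)$ and $g_k(\ou)$, and use
  (L) to solve first (\ref{kv}) for $v$ and then (\ref{ku}) for $u$. Both are bounded in $X_k$ independently of
  $\ou$, so that by (AL) the map $\ou\mapsto u$ has relatively compact range in $L^2(Q)$.

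  This map is also continuous. Indeed, if $\ou_j\to\ou$ in $L^2(Q)$, then each subsequence has a further one along
  which $\ou_j\to\ou$ a.e.~and the associated solutions converge weakly in $X_k$ and strongly in $L^2(Q)$.
  By dominated convergence, $g_k(\ou_j)\to g_k(\ou)$ and $f_k(\ou_j)\na\vp\to f_k(\ou)\na\vp$ in $L^2(Q)$ for each
  $\vp\in L^2((0,k);V)$. The limit therefore is the unique solution pair belonging to $\ou$.
  Schauder's theorem now provides a fixed point, that is, a solution $(u,v)$ of (\ref{ku})-(\ref{kv}).

  For $\vp:=\min\{u,0\}+(u-2k^3)_+$ we have $f_k(u)\na\vp=0$, so that (\ref{ku}) gives
  $\frac{d}{dt}\io\vp^2\le 0$. For $\vp:=\min\{v,0\}+(v-k)_+$ we have $(g_k(u)-v)\vp\le 0$, and (\ref{kv}) gives
  the same. Both functions vanish initially, and hence for all times. Finally, take $\vp\equiv 1$ in (\ref{ku}).
\qed

\section{Estimates independent of the truncation}

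Within this section we write $u$, $v$, $f$ and $g$ for $u_k$, $v_k$, $f_k(u_k)$ and $g_k(u_k)$, and set
\[
	U_p:=\sup_{t\in [0,k]} \|u(\cdot,t)\|_p \quad \mbox{for } p\ge 1,
	\qquad
	M:=\max\Big\{ K,\, D,\, \sup_{t\in [0,k]}\|v(\cdot,t)\|_\infty \Big\}.
\]
These numbers depend on $k$. By (\ref{basic}) they are finite, and $M\le k$.
Differential inequalities are meant to hold a.e.~in $(0,k)$.

\subsection{Controlling $v$ in terms of $u$}

Our first estimate uses only that the diffusivity in (\ref{kv}) is at least $d$ and that $g\le u$.

\begin{lem}\label{lem_v}
  There is $C_1>0$, independent of $k$ and the initial data, such that $M\le K+D+C_1U_q$.
\end{lem}
\proof
  For $h\ge K$ let $\psi:=(v-h)_+$ and $m(h):=\sup_{t\in [0,k]} |\{v(\cdot,t)>h\}|$.
  With $d_0:=\min\{d,1\}$, testing (\ref{kv}) by $\psi$ and using Lemma \ref{lem_S} shows that
  \[
	\frac{1}{2}\frac{d}{dt}\|\psi\|_2^2 + d_0\|\psi\|_V^2
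	\le \io u\psi
	\le U_q\, m(h)^{\frac{1}{2}-\frac{1}{q}} \|\psi\|_2
	\le SU_q\, m(h)^\frac{1}{2} \|\psi\|_V.
  \]
  If $m(h)>0$, then Young's inequality and again Lemma \ref{lem_S} turn this into
  \[
	\frac{d}{dt}\|\psi\|_2^2 + \frac{d_0}{S^2 m(h)^{2/q}} \|\psi\|_2^2 \le \frac{S^2U_q^2}{d_0}\, m(h).
  \]
  As $\psi(\cdot,0)=0$, we infer that $\|\psi\|_2^2\le c_1^2U_q^2\, m(h)^{1+\frac{2}{q}}$ on $[0,k]$ with
  $c_1:=\frac{S^2}{d_0}$, which is trivially true also if $m(h)=0$. Therefore,
  \[
	(h'-h)^2\, m(h') \le c_1^2U_q^2\, m(h)^{1+\frac{2}{q}} \qquad \mbox{whenever } h'>h\ge K.
  \]
  Let $C_1:=2^{1+\frac{q}{2}}c_1|\Om|^\frac{1}{q}$, take any $H>C_1U_q$, and put $h_j:=K+(1-2^{-j})H$.
  Then $m(h_j)\le 2^{-qj}|\Om|$ for all $j\ge 0$, because this holds for $j=0$ and, inductively,
  \[
	m(h_{j+1}) \le \frac{4^{j+1}c_1^2U_q^2}{H^2}\, \big(2^{-qj}|\Om|\big)^{1+\frac{2}{q}}
	= \frac{C_1^2U_q^2}{H^2}\, 2^{-q(j+1)}|\Om|.
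  \]
  Hence $m(K+H)=0$, and the claim follows on letting $H\searrow C_1U_q$.
\qed

\subsection{The evolution of convex functions of $u+v+\del v^2$}

We now turn to the central step, a rigorous version of testing (\ref{z}). Given $p\ge 3$, we let
\[
	\kappa:=\frac{8|d-D|}{D}, \qquad
	k_0(p):=\max\Big\{K,\,D,\,\frac{\kappa^2p^2}{d}\Big\}, \qquad
	\del:=\frac{D}{8pM^2}, \qquad
	z:=u+v+\del v^2.
\]
Since $M\ge D$, we have $2\del M\le 1$ and thus
\begin{equation}\label{comp}
	1\le 1+2\del v\le 2 \qquad \mbox{and} \qquad u\le z\le u+2M.
\end{equation}

\begin{lem}\label{lem_z}
  Let $p\ge 3$ and $k\ge k_0(p)$, and suppose that $\Phi\in C^2(\R)$ satisfies
  \begin{equation}\label{Phi}
	0\le \xi\Phi''(\xi)\le 2p\,\Phi'(\xi) \quad \mbox{for all } \xi\ge 0
	\qquad \mbox{and} \qquad
	\Phi''\equiv 0 \quad \mbox{on } [0,(\kappa p+2)M].
  \end{equation}
  Then
  \begin{equation}\label{evol}
	\frac{d}{dt}\io\Phi(z) + \frac{D}{2}\io\Phi''(z)|\na z|^2 \le 2\io z\Phi'(z).
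  \end{equation}
\end{lem}
\proof
  By Lemma \ref{lem_chain} and (\ref{basic}), we may test (\ref{ku}) by $\Phi'(z)$ and (\ref{kv}) by
  $(1+2\del v)\Phi'(z)$ and add the results. Since $\na u=\na z-(1+2\del v)\na v$, the fluxes combine to
  \[
	D\na u - f\na v + (1+2\del v)(d+f)\na v = D\na z + B\na v,
	\qquad B:=(d-D)(1+2\del v)+2\del vf.
  \]
  Using Young's inequality, (\ref{comp}) and $g\le u$, we hence obtain
  \begin{align*}
	\frac{d}{dt}\io\Phi(z)
	&= -\io \Phi''(z)\,\na z\cdot (D\na z+B\na v) - 2\del\io (d+f)\Phi'(z)|\na v|^2 \\
	&\quad + \io (1+2\del v)(g-v)\Phi'(z) \\
	&\le -\frac{D}{2}\io\Phi''(z)|\na z|^2
	+ \io \Big\{ \frac{B^2}{2D}\Phi''(z) - 2\del (d+f)\Phi'(z)\Big\} |\na v|^2 + 2\io z\Phi'(z).
  \end{align*}
  It remains to see that the expression in braces is nonpositive. This is clear where $\Phi''(z)=0$.
  At all other points we have $u>\kappa pM$ by (\ref{Phi}) and (\ref{comp}), and therefore
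  \begin{equation}\label{key}
	(d+f)u \ge \kappa^2p^2M^2.
  \end{equation}
  Indeed, either $u\le k^3$ and then $f=u$, or $u>k^3$ and then $du\ge dkM^2\ge\kappa^2p^2M^2$, because $M\le k$
  and $k\ge k_0(p)$. As moreover $f^2\le (d+f)u$, our choices of $\del$ and $\kappa$ ensure that at these points,
  \[
	pB^2 \le 8p(d-D)^2 + 8p\del^2M^2f^2
	= D\del\,\big(\kappa^2p^2M^2+f^2\big)
	\le 2D\del\,(d+f)z.
  \]
  Consequently, $\frac{B^2}{2D}\Phi''(z)\le\frac{\del}{p}(d+f)\,z\Phi''(z)\le 2\del(d+f)\Phi'(z)$ by (\ref{Phi}).
\qed

We apply this to a function $\Phi$ which is linear up to a level $L$ and grows like $\xi^p$ beyond it.
If $L$ is large, then $\{z>L\}$ is small, and Lemma \ref{lem_S} absorbs the right-hand side of (\ref{evol}).

\begin{lem}\label{lem_u}
  There is $C_2>0$, independent of $p$, $k$ and the initial data, such that
  \[
	U_p\le C_2\,p\,(M+U_q) \qquad \mbox{for all $p\ge 3$ and } k\ge k_0(p).
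  \]
\end{lem}
\proof
  With $c_1:=\max\big\{\kappa,\,S\sqrt{1+6/D}\,\big\}$, let
  \[
	L:=c_1p\,(M+U_q)+2M \qquad \mbox{and} \qquad \Phi(\xi):=(\xi-L)_+^p + pL^{p-1}\xi, \quad \xi\in\R.
  \]
  For $\xi\ge 0$ and $s:=(\xi-L)_+$ we have $\xi\le s+L$ and $\Phi'(\xi)=p(s^{p-1}+L^{p-1})$, whence
  \[
	0\le\xi\Phi''(\xi)\le p^2(s+L)s^{p-2}\le 2p\,\Phi'(\xi)
	\qquad \mbox{and} \qquad
	\Phi(\xi)\le\xi\Phi'(\xi)\le 2p\,(s^p+L^p).
  \]
  Since $L\ge (\kappa p+2)M$, Lemma \ref{lem_z} applies. The function $\psi:=(z-L)_+^{p/2}$ satisfies
  $\Phi''(z)|\na z|^2=\frac{4(p-1)}{p}|\na\psi|^2\ge 2|\na\psi|^2$, so that for $y:=\io\Phi(z)$ we find that
  \begin{equation}\label{ode}
	y'+y+D\io|\na\psi|^2 \le 3\io z\Phi'(z) \le 6p\io\psi^2 + 6pL^p|\Om|.
  \end{equation}
  By (\ref{comp}), we have $u>c_1p(M+U_q)$ wherever $\psi\ne 0$. Chebyshev's inequality thus gives
  $|\{\psi(\cdot,t)\ne 0\}|^\frac{1}{q}\le\frac{1}{c_1p}$, and Lemma \ref{lem_S} shows that
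  \[
	\|\psi\|_V^2 \ge \frac{c_1^2p^2}{S^2}\|\psi\|_2^2 \ge \Big(1+\frac{6p}{D}\Big)\|\psi\|_2^2,
	\qquad \mbox{so that} \qquad
	D\io|\na\psi|^2\ge 6p\io\psi^2.
  \]
  Hence (\ref{ode}) implies $y'+y\le 6pL^p|\Om|$. As $z(\cdot,0)\le K+\del K^2\le 2M\le L$, we also have
  $y(0)\le pL^p|\Om|$, and therefore
  \[
	\io (z-L)_+^p \le y \le 6pL^p|\Om| \le (3L)^p|\Om| \qquad \mbox{on } [0,k].
  \]
  Since $u\le L+(z-L)_+$, it follows that $U_p\le 4L|\Om|^\frac{1}{p}$, and we can take
  $C_2:=4(c_1+1)\max\{1,|\Om|\}$.
\qed

\subsection{Closing the estimates by mass conservation}

As Lemma \ref{lem_v} and Lemma \ref{lem_u} are both linear in the unknown quantities, an interpolation with the
$L^1$ norm is all that remains to be done, whatever the dimension.

\begin{lem}\label{lem_close}
  There is $C(K)>0$, depending on the initial data only through $K$, such that
  \[
	M\le C(K) \quad \mbox{and} \quad U_p\le C(K)\,p
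	\qquad \mbox{for all $p\ge 1$ and } k\ge k_0(\max\{p,2q\}).
  \]
\end{lem}
\proof
  Lemma \ref{lem_v} and Lemma \ref{lem_u} yield $c_1=c_1(K)>0$ such that
  \begin{equation}\label{rev}
	U_p\le c_1p\,(1+U_q) \qquad \mbox{for all $p\ge 3$ and } k\ge k_0(p).
  \end{equation}
  For $k\ge k_0(2q)$, the Cauchy-Schwarz inequality, (\ref{basic}) and (\ref{rev}) hence show that
  \[
	U_q^q \le U_1^\frac{1}{2}\, U_{2q-1}^{q-\frac{1}{2}}
	\le (K|\Om|)^\frac{1}{2}\,(2qc_1)^{q-\frac{1}{2}}\,(1+U_q)^{q-\frac{1}{2}}.
  \]
  Since $U_q$ is finite, it is thus bounded in terms of $K$ alone. The claim now follows from Lemma \ref{lem_v},
  from (\ref{rev}) if $p\ge 3$, and from H\"older's inequality if $p<3\le q$.
\qed

\section{Removing the truncation. Proof of Theorem \ref{main}}

The compactness needed for a limit passage results from two plain $L^2$ estimates.

\begin{lem}\label{lem_lim}
  There are nonnegative $u,v\in L^2_{loc}([0,\infty);V)$ fulfilling (\ref{wu}) and (\ref{wv}) such that along a
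  subsequence, $u_k\to u$ and $v_k\to v$ a.e.~in $\Om\times (0,\infty)$ as $k\to\infty$.
\end{lem}
\proof
  Fix $T>0$ and let $k\ge\max\{T,k_0(2q)\}$. We test (\ref{kv}) by $v_k$, and the sum of (\ref{ku}) and (\ref{kv}),
  in which $f_k$ cancels, by $w_k:=u_k+v_k$. Together with Young's inequality, this gives
  \begin{align*}
	\frac{d}{dt}\io v_k^2 + 2d\io|\na v_k|^2 &\le 2\io u_kv_k, \\
	\frac{d}{dt}\io w_k^2 + D\io|\na w_k|^2 &\le \frac{(d-D)^2}{D}\io|\na v_k|^2 + 2\io u_kw_k.
  \end{align*}
  By Lemma \ref{lem_close}, $(v_k)$, $(w_k)$ and hence $(u_k)$ are therefore bounded in $L^2((0,T);V)$. Since
  \[
	\bigg|\io f_k(u_k)\na v_k\cdot\na\vp\bigg| \le \|u_k\|_3\,\|\na v_k\|_2\,\|\na\vp\|_6
	\qquad \mbox{for all } \vp\in W^{1,6}(\Om),
  \]
  it follows from (\ref{ku}), (\ref{kv}) and Lemma \ref{lem_close} that $(u_{kt})$ and $(v_{kt})$ are bounded in
  $L^2((0,T);(W^{1,6}(\Om))^\star)$. By (AL) and a diagonal argument, along a subsequence we thus have $u_k\to u$ and
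  $v_k\to v$ a.e., in $L^2(\Om\times (0,T))$ and weakly in $L^2((0,T);V)$, for every $T>0$.

  Now $|f_k(u_k)-u|\le |u_k-u|+|f_k(u)-u|$, so that $f_k(u_k)\to u$ in $L^2(\Om\times (0,T))$ by dominated
  convergence. Likewise, $g_k(u_k)\to u$ in this space. In particular, $f_k(u_k)\na v_k\rightharpoonup u\na v$ in
  $L^1(\Om\times (0,T))$. Inserting $\vp\in C_0^\infty(\bom\times [0,\infty))$ into (\ref{ku}) and (\ref{kv}),
  integrating by parts in time and letting $k\to\infty$, we arrive at (\ref{wu}) and (\ref{wv}).
\qed

Exponential integrability finally is a restatement of the linear growth in $p$ found in Lemma \ref{lem_close}.

{\sc Proof} of Theorem \ref{main}. \quad
  Take $(u,v)$ from Lemma \ref{lem_lim} and $C(K)$ from Lemma \ref{lem_close}.
  For a.e.~$t>0$, along the above subsequence we have $u_k(\cdot,t)\to u(\cdot,t)$ and $v_k(\cdot,t)\to v(\cdot,t)$
  a.e.~in $\Om$. For any such $t$, Lemma \ref{lem_close} and Fatou's lemma give
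  \[
	\|v(\cdot,t)\|_\infty\le C(K) \qquad \mbox{and} \qquad
	\|u(\cdot,t)\|_p\le C(K)\,p \quad \mbox{for all } p\ge 1.
  \]
  With $\lambda:=\frac{1}{2eC(K)}$, the inequality $p^p\le e^p\,p!$ then shows that
  \[
	\io e^{\lambda u(\cdot,t)}
	= |\Om| + \sum_{p=1}^\infty \frac{\lambda^p}{p!}\,\|u(\cdot,t)\|_p^p
	\le |\Om| + \sum_{p=1}^\infty 2^{-p} = |\Om|+1.
  \]
  This proves (\ref{bound}), and (\ref{alpha}) follows because
  $\xi^\al\le\lambda\xi+\lambda^{-\frac{\al}{1-\al}}$ for all $\xi\ge 0$ and $\al\in (0,1)$.
\qed

\end{document}
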